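\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\og}{\overline g}
\newcommand{\oh}{\overline h}
\newcommand{\hOmega}{\widehat\Omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Id}{\mathrm{Id}}
\def\d{{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title[An ADE classification without semisimplicity]{An ADE classification of cohomological field theories without semisimplicity}
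\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a cohomological field theory whose classes have pure degree, whose conformal dimension is less than one, and whose charges are positive except for that of the unit. We prove that it is one of the ADE theories, unless the square of its handle element vanishes identically. Semisimplicity is not assumed. We derive it from the symbol of the operator that Buryak, Rossi, and Shadrin proposed as the second Hamiltonian structure of the double ramification hierarchy.
\end{abstract}


\maketitle

\tableofcontents

\section*{Introduction}

A cohomological field theory (CohFT) assigns to $n$ vectors of a state space a cohomology class on the moduli space $\oM_{g,n}$ of stable curves~\cite{KM94}. In the simplest homogeneous theories the degree of this class is fixed by the charges of the vectors and by a conformal dimension $\delta<1$. These are the mathematical counterparts of the topological minimal models coupled to gravity~\cite{DVV91,Wit93}, and we call them \emph{minimal}. The basic examples are Witten's $r$-spin classes and, more generally, the theories attached by Fan, Jarvis, and Ruan to the simple singularities~\cite{FJR13}. Physics suggests that minimal theories should obey an ADE classification.\\

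Such a classification is known for \emph{generically semisimple} theories. Dubrovin conjectured~\cite{Dub96}, and Hertling proved~\cite{Her02}, that the generically semisimple polynomial Frobenius manifolds with positive degrees are the orbit spaces of finite Coxeter groups. The groups that are not of type ADE are ruled out in genus~$1$~\cite{EYY95,DZ98,Str03}, and Teleman's theorem~\cite{Tel12} recovers the CohFT from its Frobenius manifold. All three steps rely on semisimplicity.\\

This leaves the problem of deciding which minimal theories are of type ADE when semisimplicity is not given. Some condition is needed, since every graded local Frobenius algebra defines a minimal CohFT concentrated in cohomological degree zero. Between these nilpotent theories and the semisimple ones there could be mixed theories, in which the generic Frobenius algebra has both one-dimensional and higher-dimensional local factors. Mixed theories are common in Gromov--Witten theory, and they occur already for $\delta=1$.\\

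In this paper we prove that there are no mixed minimal theories. If the Frobenius algebra has a one-dimensional factor at a single point, then the theory is generically semisimple, and hence of type ADE. In terms of the handle element $H$, which is a polynomial vector field on the Frobenius manifold, a minimal CohFT is of type ADE if and only if $H*H$ is not identically zero. We know of no earlier classification of minimal theories that does not assume semisimplicity.\\

The proof uses an idea of Buryak, Rossi, and Shadrin~\cite{BRS21}. They applied the Euler grading to the Hessian of one local functional, the potential of Buryak's double ramification (DR) hierarchy~\cite{Bur15}, and obtained an explicit operator $K_2$ that deforms the multiplication by the Euler vector field. Their formula makes sense without semisimplicity, and for a minimal theory it is a polynomial. We study the symbol of $K_2$ on constant solutions. Near a simple eigenvalue its characteristic equation is solved by a period of the Frobenius manifold. Because the equation is polynomial, this period has finitely many branches, and none of them vanishes outside the discriminant. A higher-dimensional local factor would produce a straight line along which some branch does vanish.\\

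The operator $K_2$ was conjectured in~\cite{BRS21} to be Poisson. This was proved in the semisimple case in~\cite{BR24}, and non-semisimple bihamiltonian examples are studied in~\cite{CMS26}. We do not need the Poisson property. The characteristic equation of a pair of operators is the source of the central invariants of Dubrovin, Liu, and Zhang~\cite{DLZ06}. Our Lemma~\ref{lemma:eikonal} is a form of Whitham's conservation of waves~\cite{Whi74}, and the idea that integrability ties the wave number to the dispersionless limit is that of Kamchatnov's asymptotic integrability~\cite{Kam24}.\\

We do not classify the theories with $H*H=0$. They include all graded local Frobenius algebras of dimension at least two, so no list is possible. Our argument uses all genera, and we do not know whether mixed polynomial Frobenius manifolds with positive degrees are already excluded in genus~$0$.\\

\subsection*{Organization of the paper}
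In Section~\ref{section:main} we state the main theorem and recall the DR hierarchy and the operator $K_2$.\\

In Section~\ref{section:dispersion} we show that the inverse function of a simple eigenvalue of the symbol of $K_2$ is a period. In Section~\ref{section:semisimplicity} we deduce generic semisimplicity. In Section~\ref{section:identification} we combine this with the known results in the semisimple case.\\

Section~\ref{section:examples} contains a check of our formulas for the $3$-spin theory, and examples showing that neither the first alternative of the theorem nor the bound on $\delta$ can be removed.\\

\subsection*{Notation and conventions}
We work over $\mbC$ and sum over repeated upper and lower Greek indices. For a vector $X=X^\alpha e_\alpha$ we write $\d_X=X^\alpha\frac{\d}{\d u^\alpha}$. In a second derivative $\d_X\d_Y$ the vectors $X$ and $Y$ are constant. Gradients are taken in the variables $u^\alpha$ with respect to the metric $\eta$.


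\section{Double ramification hierarchy and the main theorem}\label{section:main}

In this section we define minimal theories, state our results, and introduce the matrix $U(u,\xi)$ on which the proof is based.

\subsection{Minimal cohomological field theories}

Let $V$ be a vector space of dimension $N$ with a metric $\eta$ and a unit vector $e$. By a CohFT we mean, as in~\cite{BRS21}, a system of $S_n$-equivariant linear maps $c_{g,n}\colon V^{\otimes n}\to H^{\mathrm{even}}(\oM_{g,n})$ that satisfies the unit axiom and the gluing axioms for both separating and non-separating nodes.

\begin{definition}\label{definition:minimal}
A CohFT is called \emph{minimal} if there are a basis $e_1=e,e_2,\ldots,e_N$ of $V$ and real numbers $q_1=0$, $q_2,\ldots,q_N>0$, and $\delta<1$ such that the class $c_{g,n}(\otimes_{i=1}^n e_{\alpha_i})$ has complex degree
$$
\delta(g-1)+\sum_{i=1}^n q_{\alpha_i}.
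$$
In particular, the class vanishes if this number is not a non-negative integer. The $q_\alpha$ are called the \emph{charges}, and $\delta$ is the \emph{conformal dimension}.
\end{definition}

We fix a minimal CohFT and set
$$
\mu\coloneqq\diag\left(q_\alpha-\frac\delta2\right),\qquad \nu\coloneqq\frac{1-\delta}{2}>0,\qquad E\coloneqq\sum_{\alpha=1}^N(1-q_\alpha)u^\alpha e_\alpha.
$$
The metric pairs the charge $q$ with the charge $\delta-q$. Therefore $\mu$ is skew-symmetric with respect to~$\eta$, its eigenvalues lie in $[-\frac\delta2,\frac\delta2]$, and all the weights $1-q_\alpha$ are positive.

For $u\in V$ consider the shifted theory
\begin{gather}\label{eq:shift}
c^u_{g,n}(v)\coloneqq\sum_{m\ge0}\frac1{m!}(\pi_m)_*c_{g,n+m}(v\otimes u^{\otimes m}),
\end{gather}
where $\pi_m$ forgets the last $m$ points. The $m$-th term has degree at most $\delta(g-1+n)-m(1-\delta)$, so the sum is a polynomial in $u$. The formula $\eta(X*Y,Z)=c^u_{0,3}(X\otimes Y\otimes Z)$ defines a Frobenius algebra $(V,*)$ for every $u$. These algebras make $V$ a Frobenius manifold with a polynomial potential~$F$ and Euler vector field $E$. Let $C_X$ denote the operator of multiplication by $X$.

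\begin{definition}
The \emph{handle element} is the polynomial vector field $H\coloneqq\eta^{\alpha\beta}e_\alpha*e_\beta$.
\end{definition}

It satisfies $\eta(H,X)=\tr C_X$. The degree zero part of $c^u_{2,1}(X)$ is equal to $\eta(H*H,X)$. The following observation is standard (cf.~\cite{Abr00}).

\begin{lemma}\label{lemma:handle}
The component of $H$ in a one-dimensional local factor of $(V,*)$ is non-zero. Its component in any other local factor has square zero. In particular, $H*H\ne0$ at a point $u$ if and only if the algebra at $u$ has a one-dimensional factor.
\end{lemma}
\begin{proof}
If $\pi$ is the idempotent of a one-dimensional factor, then $\eta(H,\pi)=1$. If $Y$ is nilpotent, then $\eta(H*Y,X)=\tr C_{Y*X}=0$ for all $X$, so $H*Y=0$. In a local factor with a non-zero maximal ideal the component of $H$ is therefore not invertible. It then belongs to the maximal ideal, and so it annihilates itself.
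\end{proof}

\subsection{The main theorem}

Recall that the orbit space of an irreducible finite Coxeter group carries a polynomial Frobenius structure~\cite[Lecture~4]{Dub96}. If $h$ is the Coxeter number and $m_1,\ldots,m_N$ are the exponents, then its charges are $\frac{m_j-1}{h}$ and its conformal dimension is $1-\frac2h$. Rescaling the metric by $s\in\mbC^*$ corresponds to replacing $c_{g,n}$ by $s^{1-g}c_{g,n}$.

\begin{theorem}\label{theorem:main}
For a minimal CohFT exactly one of the following holds.
\begin{enumerate}
\item $H*H=0$ at every point of $V$.
\item Up to a rescaling of the metric, the Frobenius manifold is isomorphic to the orbit space of a Weyl group of type $A_N$, $D_N$, $E_6$, $E_7$, or $E_8$. The CohFT is the only minimal CohFT with this Frobenius manifold.
\end{enumerate}
\end{theorem}

The theories in the second alternative are Witten's $r$-spin classes in type $A_{r-1}$, and the Fan--Jarvis--Ruan theories of the mirror simple singularities in general~\cite{FJR13}.

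\begin{corollary}
Suppose that the degree zero part of $c^u_{2,1}$ is non-zero for some $u$. Then $\delta=1-\frac2h$ for an integer $h\ge2$. If, moreover, the charges are $0,\frac1r,\ldots,\frac{r-2}{r}$, then the theory is Witten's $r$-spin class, up to a change of basis and a rescaling of the metric.
\end{corollary}

The new part of Theorem~\ref{theorem:main} is the following statement.

\begin{theorem}\label{theorem:semisimplicity}
If the algebra $(V,*)$ of a minimal CohFT has a one-dimensional factor at some point, then it is semisimple at a generic point.
\end{theorem}

\subsection{Double ramification hierarchy}

We use differential polynomials in the variables $u^\alpha_k=\d_x^ku^\alpha$, and we set the dispersion parameter equal to $1$. The \emph{differential degree} of a monomial is its total number of $x$-derivatives.

The potential of the DR hierarchy is a local functional $\og$. Its part of differential degree $2g$ is the generating series of the integrals $\int_{\oM_{g,n}}\lambda_g\DR_g(a_1,\ldots,a_n)c_{g,n}$, and it has no terms of odd differential degree. We need only the following properties, which hold without semisimplicity; see~\cite[Section~4]{Bur15},~\cite[Lemma~8.1]{BDGR18}, and the summary in~\cite[Sections~1.2 and~1.3]{BRS21}.
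\begin{enumerate}
\item[(D1)] Let
$$
\og_{\alpha,0}\coloneqq\frac{\d\og}{\d u^\alpha},\qquad \og_{1,1}\coloneqq(D-2)\og,\qquad D\coloneqq\sum_{k\ge0}(k+1)u^\alpha_k\frac{\d}{\d u^\alpha_k}.
$$
The flows $\frac{\d u^\alpha}{\d t}=\eta^{\alpha\beta}\d_x\frac{\delta\oh}{\delta u^\beta}$, with $\oh$ in the linear span of these functionals, commute pairwise. Moreover, $\og_{1,0}=\frac12\int\eta(u,u)\,dx$.
\item[(D2)] Up to terms of differential degree at least $4$, we have
$$
\og=\int\left(F(u)-\frac1{48}\eta(H*u_x,u_x)\right)dx.
$$
\item[(D3)] If $u^\alpha_k$ is given the weight $1-q_\alpha+k\nu$, then $\og$ has a density of weight $3-\delta$.
\end{enumerate}
Property (D3) is the dimension constraint $2g+\delta(g-1)+\sum q_{\alpha_i}=3g-3+n$. Since all the weights are positive, it implies that \emph{the density of $\og$ is a polynomial}.

\subsection{The operator $K_2$ and its symbol}

Given a matrix differential operator $L=\sum_kL_k\d_x^k$, write
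$$
\sum_kL_k\xi^k=L^{[0]}+L^{[1]}+\cdots,
$$
where the coefficients of $L^{[j]}$ have differential degree $j$. We call the matrix $L^{[0]}(u,\xi)$ the \emph{symbol} of~$L$. For a local functional $\oh$ let
$$
\hOmega(\oh)^\alpha_\beta\coloneqq\sum_{k\ge0}\eta^{\alpha\gamma}\frac{\d}{\d u^\beta_k}\left(\frac{\delta\oh}{\delta u^\gamma}\right)\d_x^k.
$$
This is the operator $\hOmega(\oh)$ of~\cite{BRS21} with one index lowered.

Let $\Omega(u,\xi)$ be the symbol of $\hOmega(\og)$. It is a polynomial in $u$ and $\xi^2$. By (D1) and (D2),
\begin{gather}\label{eq:Omega}
\d_X\Omega|_{\xi=0}=C_X,\qquad \d_e\Omega=\Id,\qquad \Omega=\Omega|_{\xi=0}+\frac{\xi^2}{24}C_H+O(\xi^4).
\end{gather}
The symbols of $\hOmega(\og_{\alpha,0})$ and $\hOmega(\og_{1,1})$ are, respectively,
\begin{gather}\label{eq:symbols of flows}
\frac{\d\Omega}{\d u^\alpha}\qquad\text{and}\qquad u^\alpha\frac{\d\Omega}{\d u^\alpha}+\xi\frac{\d\Omega}{\d\xi}.
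\end{gather}
For the second one, note that $D-2$ multiplies a monomial with $m$ factors and $k$ derivatives by $m-2+k$, and that this monomial contributes terms of degree $m-2$ in $u$ and $k$ in $\xi$.

By (D3), the entry $\Omega^\alpha_\beta$ has weight $1+q_\beta-q_\alpha$ if $\xi$ is given the weight $\nu$. In other words,
\begin{gather}\label{eq:homogeneity}
\cE\Omega=\Omega+[\Omega,\mu],\qquad\text{where}\quad\cE\coloneqq\d_E+\nu\xi\d_\xi.
\end{gather}

The operator of Buryak, Rossi, and Shadrin is
$$
K_2=\widehat E\big(\hOmega(\og)\big)\circ\d_x+\hOmega(\og)_x\circ\left(\frac12-\mu\right)+\d_x\circ\hOmega^1(\og)\circ\d_x,
$$
in the notation of~\cite[Section~1.3]{BRS21}. On symbols $\widehat E$ acts as $\cE$, the second summand has zero symbol, and the symbol of $\hOmega^1(\og)$ is $\d_\xi\Omega$. With one index lowered, the symbol of $K_2$ is thus $\xi U$, where $U$ is defined as follows.

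\begin{definition}
The \emph{dispersion matrix} of a minimal CohFT is
\begin{gather}\label{eq:U}
U(u,\xi)\coloneqq\cE\Omega+\xi\d_\xi\Omega.
\end{gather}
\end{definition}

It is a polynomial in $u$ and $\xi^2$, and $U(u,0)=C_E$.


\section{Step I: the dispersion relation}\label{section:dispersion}

In this section we derive a differential equation for a simple eigenvalue of $U$, and we show that it becomes linear for the inverse function.

We use the following fact several times. If $P$ is a holomorphic family of projectors that commutes with a holomorphic family of matrices $A$, then
\begin{gather}\label{eq:trace}
d\tr(PA)=\tr(P\,dA).
\end{gather}
Indeed, $dP$ maps the image of $P$ to its kernel and the kernel to the image, so $\tr(A\,dP)=0$.

\subsection{Symbols of commuting flows}

Let $\oh_1$ and $\oh_2$ be two Hamiltonians as in (D1). Denote by $A_i$ the symbol of $L_i\coloneqq\d_x\circ\hOmega(\oh_i)$, and let $a_i\coloneqq\d_\xi A_i|_{\xi=0}$.

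\begin{lemma}\label{lemma:eikonal}
We have $[A_1,A_2]=0$. If $P(u,\xi)$ is a holomorphic projector of rank one that commutes with $A_1$ and $A_2$, then the eigenvalues $\omega_i\coloneqq\tr(PA_i)$ satisfy
\begin{gather}\label{eq:eikonal}
\d_{a_2X}\omega_1-\d_{a_1X}\omega_2+\d_\xi\omega_1\,\d_X\omega_2-\d_\xi\omega_2\,\d_X\omega_1=0,\qquad X\in V.
\end{gather}
\end{lemma}
\begin{proof}
Write the flows as $\d_{t_i}u=Q_i$. Then $L_i$ is the linearization of $Q_i$, and $Q_i=a_iu_x$ up to terms of higher differential degree. Linearizing the identity $\d_{t_2}Q_1=\d_{t_1}Q_2$ gives
$$
\d_{t_2}(L_1)-\d_{t_1}(L_2)+[L_1,L_2]=0,
$$
where the derivations $\d_{t_i}$ act on the coefficients. These derivations raise the differential degree. Hence the part of degree $0$ is $[A_1,A_2]=0$, and the part of degree $1$, evaluated at $u_x=X$, is
$$
\d_{a_2X}A_1-\d_{a_1X}A_2+\d_\xi A_1\,\d_XA_2-\d_\xi A_2\,\d_XA_1+\big[A_1,L_2^{[1]}\big]+\big[L_1^{[1]},A_2\big]=0.
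$$
Multiply this by $P$ and take the trace. The commutators drop out. By~\eqref{eq:trace}, the first two terms give the first two terms of~\eqref{eq:eikonal}.

Differentiating $PA_i=A_iP=\omega_iP$, we obtain
$$
P\,dA_i=d\omega_i\,P+dP\,(\omega_i-A_i),\qquad dA_i\,P=d\omega_i\,P+(\omega_i-A_i)\,dP.
$$
Since $\omega_i-A_i$ annihilates $P$ from both sides, this gives
$$
\tr(P\,\d_\xi A_1\,\d_XA_2\,P)=\d_\xi\omega_1\,\d_X\omega_2+\tr\big(\d_\xi P\,(\omega_1-A_1)(\omega_2-A_2)\,\d_XP\big).
$$
The last term is symmetric in the indices $1$ and $2$, because $A_1$ and $A_2$ commute. It therefore cancels in the difference, and~\eqref{eq:eikonal} follows.
\end{proof}

By~\eqref{eq:symbols of flows} and the first claim of the lemma, the matrices $\frac{\d\Omega}{\d u^1},\ldots,\frac{\d\Omega}{\d u^N},\frac{\d\Omega}{\d\xi}$ commute pairwise. In particular, they all commute with $U$.

\subsection{Generic points}\label{subsection:generic}

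The number of local factors of $(V,*)$ is the rank of the form $\tr(C_XC_Y)$, so it is maximal on a Zariski open subset of $V$. Near a point of this subset the primitive idempotents $\pi_1,\ldots,\pi_l$ are holomorphic, and the factors have constant dimensions $n_1,\ldots,n_l$. The characters of the algebra are $\chi_k(X)=\frac1{n_k}\tr(C_{\pi_k}C_X)$, and the eigenvalues of $C_E$ are $w_k\coloneqq\chi_k(E)$.

Equation~\eqref{eq:homogeneity} at $\xi=0$ gives $\d_XC_E=C_X+[C_X,\mu]$. Together with~\eqref{eq:trace} this implies
\begin{gather}\label{eq:dw}
\d_Xw_k=\chi_k(X).
\end{gather}
The characters are distinct, so the functions $w_k$ take pairwise distinct values on a dense open set. We call the points of this set \emph{generic}.

Assume from now on, until the end of Section~\ref{section:semisimplicity}, the hypothesis of Theorem~\ref{theorem:semisimplicity}. By Lemma~\ref{lemma:handle} the polynomial $H*H$ is not identically zero. Hence we can fix a generic point $u_0$ at which $n_1=1$. Near $u_0$ we have
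$$
\kappa\coloneqq\chi_1(H)\ne0.
$$

\subsection{The equation for a simple eigenvalue}

The eigenvalue $w_1(u_0)$ of $U(u_0,0)$ is simple. Near $(u_0,0)$ it extends to a simple eigenvalue $\lambda(u,\xi)$ of $U(u,\xi)$, with a spectral projector $P(u,\xi)$ of rank one. Both are holomorphic and even in $\xi$. The projector $P$ commutes with all the first derivatives of $\Omega$. Set
$$
\phi\coloneqq\tr(P\,\cE\Omega).
$$

\begin{proposition}\label{proposition:lambda}
We have
\begin{gather}\label{eq:properties of lambda}
\lambda=\d_\xi(\xi\phi)=w_1+\frac\kappa8\xi^2+O(\xi^4),\qquad\cE\lambda=\lambda,\qquad\d_e\lambda=1,
\end{gather}
and for all $X,Y\in V$
\begin{gather}\label{eq:main equation}
\xi\,\d_\xi\lambda\;\d_X\d_Y\phi=\d_X\lambda\,\d_Y\lambda-\d_{X*Y}\lambda.
\end{gather}
\end{proposition}
\begin{proof}
By~\eqref{eq:trace} and~\eqref{eq:homogeneity},
$$
d\phi=\tr(P\,d\Omega)+\tr(P\,[d\Omega,\mu])=\tr(P\,d\Omega).
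$$
So the first derivatives of $\phi$ are the eigenvalues of the corresponding derivatives of $\Omega$ on the image of $P$. It follows that $\cE\phi=\phi$, and by~\eqref{eq:U} that $\lambda=\phi+\xi\d_\xi\phi$. From~\eqref{eq:Omega} we get $\d_e\phi=1$ and $\d_\xi\phi=\frac\kappa{12}\xi+O(\xi^3)$. This proves~\eqref{eq:properties of lambda}.

Now fix $Y\in V$ and a point $v$ near $u_0$, and apply Lemma~\ref{lemma:eikonal} to
$$
\oh_1=Y^\alpha\og_{\alpha,0},\qquad\oh_2=\og_{1,1}-v^\alpha\og_{\alpha,0}.
$$
By~\eqref{eq:Omega} and~\eqref{eq:symbols of flows} we have $a_1=C_Y$, $a_2=C_{u-v}$, and
$$
\omega_1=\xi\,\d_Y\phi,\qquad\omega_2=\xi\left((u^\alpha-v^\alpha)\frac{\d\phi}{\d u^\alpha}+\xi\,\d_\xi\phi\right).
$$
At the point $u=v$ this gives
$$
a_2=0,\qquad\d_\xi\omega_1=\d_Y\lambda,\qquad\d_X\omega_2=\xi\,\d_X\lambda,\qquad\d_\xi\omega_2=\xi\,\d_\xi\lambda.
$$
Therefore, Equation~\eqref{eq:eikonal} at $u=v$ reads
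$$
-\xi\,\d_{X*Y}\lambda+\xi\,\d_Y\lambda\,\d_X\lambda-\xi^2\,\d_\xi\lambda\;\d_X\d_Y\phi=0.
$$
Since $v$ is arbitrary, this is~\eqref{eq:main equation}.
\end{proof}

\subsection{The inverse function is a period}

Since $\kappa\ne0$, the equation $\lambda(u,\xi)=z$ can be solved for $\xi^2$ near $(u,z)=(u_0,w_1(u_0))$. We write the solution as $\xi=p(u,z)$, where
\begin{gather}\label{eq:local form}
p(u,z)=\sqrt{z-w_1(u)}\;f(u,z)
\end{gather}
and $f$ is holomorphic and does not vanish. Fix a point $z_0\ne w_1(u_0)$ close to $w_1(u_0)$, and a branch of $p$ near $(u_0,z_0)$. Let $I\coloneqq\grad p$.

\begin{proposition}\label{proposition:period}
The following equations hold:
\begin{align}
&\det\big(U(u,p)-z\big)=0,\label{eq:characteristic}\\
&\d_X\d_Yp=-\d_z\d_{X*Y}p,\qquad X,Y\in V,\label{eq:conservation}\\
&\nu p=\eta(E-ze,I),\label{eq:p through I}\\
&(C_E-z)\,\d_zI=\left(\mu+\frac12\right)I.\label{eq:ODE}
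\end{align}
\end{proposition}
\begin{proof}
Equation~\eqref{eq:characteristic} holds by construction. Consider the Legendre transform
$$
T(u,z)\coloneqq zp-p\,\phi(u,p).
$$
Since $\d_\xi(\xi\phi)=z$ at $\xi=p$, we have $\d_zT=p$ and $\d_YT=-(\xi\,\d_Y\phi)|_{\xi=p}$. We also have $\d_Xp=-\d_X\lambda/\d_\xi\lambda$. Using~\eqref{eq:main equation}, we compute at $\xi=p$
$$
\d_X\d_YT=-\xi\,\d_X\d_Y\phi+\frac{\d_X\lambda\,\d_Y\lambda}{\d_\xi\lambda}=\frac{\d_{X*Y}\lambda}{\d_\xi\lambda}=-\d_{X*Y}p.
$$
Applying $\d_z$ we get~\eqref{eq:conservation}.

The last two identities in~\eqref{eq:properties of lambda} give $(\d_E+z\d_z)p=\nu p$ and $\d_ep=-\d_zp$, and these imply~\eqref{eq:p through I}. Differentiate the first of them with respect to $u^\beta$. Using~\eqref{eq:conservation} and the equality $\nu-(1-q_\beta)=\mu_\beta-\frac12$, we obtain
$$
-\d_z\d_{E*e_\beta}p+z\,\d_z\d_{e_\beta}p=\left(\mu_\beta-\frac12\right)\d_{e_\beta}p.
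$$
Since $C_E$ is symmetric and $\mu$ is skew-symmetric, this is~\eqref{eq:ODE}.
\end{proof}

\begin{remark}
Equations~\eqref{eq:conservation}--\eqref{eq:ODE} say that $p$ is a period of the Frobenius manifold, that is, a flat coordinate of its pencil of metrics~\cite{Dub96}. They involve only genus $0$. The contribution of the higher genera is the polynomial equation~\eqref{eq:characteristic}.
\end{remark}


\section{Step II: semisimplicity}\label{section:semisimplicity}

In this section we prove Theorem~\ref{theorem:semisimplicity}. We show that the branches of $I$ span a space containing a solution asymptotic to the unit, and that a higher-dimensional local factor is incompatible with this.

\subsection{The branches of the period}

Equation~\eqref{eq:ODE} is a linear system in $z$ that depends holomorphically on $u$. Its finite singular points are the eigenvalues $w_k(u)$. Hence the germ $I$ can be continued along any path in $\mbC\setminus\{w_1(u_0),\ldots,w_l(u_0)\}$, for $u$ close enough to $u_0$. By~\eqref{eq:p through I} the same holds for $p$. All these continuations satisfy $I=\grad p$ and~\eqref{eq:characteristic}--\eqref{eq:ODE}.

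Let $\mathcal S$ be the $N$-dimensional space of solutions of~\eqref{eq:ODE} at $u=u_0$ near $z_0$, and let $\Gamma$ be its monodromy group. The symmetric bilinear form
$$
\langle J,J'\rangle\coloneqq\eta\big((C_E-z)J,J'\big),\qquad J,J'\in\mathcal S,
$$
does not depend on $z$, because $\mu$ is skew-symmetric. It is non-degenerate and $\Gamma$-invariant. Let $I_0\in\mathcal S$ be the restriction of $I$ to $u=u_0$, and let $S\subset\mathcal S$ be the span of the orbit $\Gamma I_0$.

\begin{lemma}\label{lemma:nondegenerate}
The orbit $\Gamma I_0$ is finite, and the form $\langle\cdot,\cdot\rangle$ is non-degenerate on $S$.
\end{lemma}
\begin{proof}
The expression $\det(U(u,\xi)-z)$ is a polynomial in $\xi$, and its constant term $\det(C_E-z)$ is non-zero at $(u_0,z_0)$. Every continuation of $p$ along a loop is a root of this polynomial in the ring of germs at $(u_0,z_0)$. So there are finitely many such continuations, and $\Gamma I_0$ is finite.

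At $z=w_1(u_0)$ the system~\eqref{eq:ODE} has a simple pole with residue $-C_{\pi_1}(\mu+\frac12)$. We have $\tr(C_{\pi_1}\mu)=0$, since $C_{\pi_1}$ is symmetric and $\mu$ is skew-symmetric. Thus the residue has rank one and trace $-\frac12$. The local monodromy $s$ is therefore diagonalizable, with the simple eigenvalue $-1$ and all other eigenvalues equal to $1$. By~\eqref{eq:local form} we have $sI_0=-I_0$, and $I_0\ne0$ by~\eqref{eq:p through I}. Since $s$ preserves the form, it acts trivially on the hyperplane $I_0^\perp$.

The subspace $S_0\coloneqq S\cap S^\perp$ is $\Gamma$-invariant. The group $\Gamma$ acts on $S$ through a finite quotient, so $S=S_0\oplus S_1$ for some invariant subspace $S_1$. As $S_0\subset I_0^\perp$, we have $(1-s)S\subset S_1$. Hence $I_0=\frac12(1-s)I_0\in S_1$. It follows that $S=S_1$ and $S_0=0$.
\end{proof}

\subsection{Behaviour at infinity}

The point $z=\infty$ is a regular singular point of~\eqref{eq:ODE}. It is non-resonant, since the eigenvalues of $\mu$ differ by at most $\delta<1$. Fix a path from $z_0$ to infinity that ends along the positive real axis. Along this path every $J\in\mathcal S$ has the form
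\begin{gather}\label{eq:infinity}
J=\big(\Id+O(z^{-1})\big)z^{-\mu-\frac12}\,c(J),
\end{gather}
where $c\colon\mathcal S\to V$ is a linear isomorphism. Note that $z^{-\mu-\frac12}=O(z^{-\nu})$, and that $z^{-\mu-\frac12}e=z^{-\nu}e$. Using the skew-symmetry of $\mu$, we obtain
\begin{align}
\langle J,J'\rangle&=-\eta\big(c(J),c(J')\big),\label{eq:pairing at infinity}\\
\eta(E-ze,J)&=-\eta\big(e,c(J)\big)z^\nu+O(z^{-\nu}).\label{eq:p at infinity}
\end{align}
In~\eqref{eq:pairing at infinity} the error term is $O(z^{-2\nu})$, and it vanishes because both sides are constant.

\begin{lemma}\label{lemma:unit}
We have $e\in c(S)$.
\end{lemma}
\begin{proof}
First we show that $\eta(e,c(I_0))\ne0$. Otherwise, by~\eqref{eq:p through I} and~\eqref{eq:p at infinity}, we would have $p(u_0,z)\to0$ as $z\to\infty$. The matrix $U(u_0,p)$ would then stay bounded. This is impossible, because $z$ is one of its eigenvalues by~\eqref{eq:characteristic}.

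The monodromy at infinity acts on $V$ by $e^{\pm2\pi i(\mu+\frac12)}$ and preserves $c(S)$. Its eigenspaces are the eigenspaces of $\mu$, again because $\delta<1$. So $c(S)$ is graded by charge. By the first part of the proof, it contains a non-zero vector of charge $\delta$. By Lemma~\ref{lemma:nondegenerate} and~\eqref{eq:pairing at infinity}, the metric $\eta$ is non-degenerate on $c(S)$. Hence $c(S)$ also contains a non-zero vector of charge $0$, and such a vector is a multiple of $e$.
\end{proof}

\subsection{Straight lines in a higher-dimensional factor}

\begin{lemma}\label{lemma:lines}
Suppose that $n_j\ge2$ for some $j$, and let $\sigma_0\coloneqq(\grad w_j)(u_0)$. Then $\eta(\sigma_0,e)=1$, and $\eta(\sigma_0,J)=0$ for all $J\in S$.
\end{lemma}
\begin{proof}
Let $\sigma\coloneqq\grad w_j$. By~\eqref{eq:dw} we have $\eta(\sigma,X)=\chi_j(X)$. Hence $\eta(\sigma,e)=1$ and $\sigma*Y=\chi_j(Y)\sigma$ for all $Y$. So $\sigma$ lies in the $j$-th factor and annihilates its maximal ideal. This ideal is non-zero, and therefore it contains $\sigma$. We conclude that near $u_0$
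$$
\sigma*\sigma=0,\qquad\eta(\sigma,\sigma)=0,\qquad\d_\sigma w_k=\chi_k(\sigma)=0\quad\text{for all }k.
$$
Since $\sigma$ is a gradient, $\d_\sigma\sigma=\frac12\grad\eta(\sigma,\sigma)=0$. Thus, for small $\theta$, the integral curve of $\sigma$ through $u_0$ is the straight line
$$
u(\theta)=u_0+\theta\sigma_0,
$$
and $\sigma=\sigma_0$ on it. The eigenvalues $w_k$ are constant along this curve. The characteristic polynomial of $C_E$ depends polynomially on $\theta$, so it is constant on the whole line:
\begin{gather}\label{eq:isospectral}
\det\big(U(u(\theta),0)-z\big)=\det\big(U(u_0,0)-z\big)\qquad\text{for all }\theta\in\mbC.
\end{gather}

Let $\widetilde p$ be any continuation of $p$ along a loop, and fix $z$ close to $z_0$. By~\eqref{eq:conservation}, for small $\theta$,
$$
\frac{d^2}{d\theta^2}\,\widetilde p(u(\theta),z)=-\d_z\d_{\sigma_0*\sigma_0}\widetilde p=0.
$$
Hence $\widetilde p(u(\theta),z)=a+b\theta$, where $b=\eta(\sigma_0,\grad\widetilde p)|_{(u_0,z)}$. Equation~\eqref{eq:characteristic} becomes
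$$
\det\big(U(u(\theta),a+b\theta)-z\big)=0.
$$
The left-hand side is a polynomial in $\theta$, so the equation holds for all $\theta\in\mbC$. If $b\ne0$, we can set $\theta=-a/b$. Then~\eqref{eq:isospectral} shows that $z$ is an eigenvalue of $U(u_0,0)$, which it is not. Therefore $b=0$. This means that $\eta(\sigma_0,J)=0$ for all $J\in\Gamma I_0$, and hence for all $J\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:semisimplicity}]
Suppose that $n_j\ge2$ for some $j$. By Lemma~\ref{lemma:unit} there is $J\in S$ with $c(J)=e$. By~\eqref{eq:infinity} we have $J=z^{-\nu}(e+O(z^{-1}))$, and so
$$
\eta(\sigma_0,J)=z^{-\nu}\big(\eta(\sigma_0,e)+O(z^{-1})\big).
$$
This contradicts Lemma~\ref{lemma:lines}. Hence all the factors at $u_0$ are one-dimensional. The algebra is then semisimple at $u_0$, and therefore on a Zariski open subset of $V$.
\end{proof}


\section{Step III: identification of the theory}\label{section:identification}

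In this section we deduce Theorem~\ref{theorem:main} from Theorem~\ref{theorem:semisimplicity}. This step is not new. We include it for completeness.

\subsection{Results in the semisimple case}

We use the following three theorems.
\begin{enumerate}
\item[(S1)] \cite[Theorem~5.25]{Her02}. Consider a generically semisimple Frobenius manifold with a polynomial potential, whose Euler field in flat coordinates is $\sum d_\alpha u^\alpha\frac{\d}{\d u^\alpha}$ with all $d_\alpha>0$. It is a product of orbit spaces of irreducible finite Coxeter groups, up to a rescaling of the metric on each factor.
\item[(S2)] \cite{Get97},~\cite[Theorem~3]{DZ98}. The genus $1$ primary potential of a CohFT satisfies Getzler's equations. On a semisimple Frobenius manifold, a solution $G$ of these equations with constant $\d_EG$ is unique up to an additive constant, and it satisfies
$$
\d_EG=\frac{N\delta}{48}-\frac14\tr\mu^2.
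$$
\item[(S3)] \cite[Theorem~1]{Tel12}. A homogeneous semisimple CohFT with unit is uniquely determined by its genus $0$ part and its Euler field.
\end{enumerate}

\subsection{Proof of Theorem~\ref{theorem:main}}

The two alternatives exclude each other, because $H$ is invertible at a semisimple point. Suppose that $H*H$ is not identically zero. By Lemma~\ref{lemma:handle} and Theorem~\ref{theorem:semisimplicity}, the Frobenius manifold is generically semisimple, so (S1) applies. The unit of each factor has charge $0$. Hence there is only one factor, the orbit space of an irreducible Coxeter group $W$.

The integral $\int_{\oM_{1,n}}c_{1,n}(\otimes_{i=1}^ne_{\alpha_i})$ can be non-zero only if $\sum q_{\alpha_i}=n$, which never happens. So the genus $1$ primary potential vanishes, and (S2) gives $\tr\mu^2=\frac{N\delta}{12}$. The eigenvalues of $\mu$ are $\frac{m_j}h-\frac12$, so this condition is
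$$
\sum_{j=1}^N\left(m_j-\frac h2\right)^2=\frac{Nh(h-2)}{12}.
$$
For the irreducible groups that are not of type ADE, the two sides are as follows:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|c}
W & B_N,\ N\ge2 & F_4 & H_3 & H_4 & I_2(h),\ h\ge5\\ \hline
\text{left-hand side} & \frac{N(N^2-1)}3 & 52 & 32 & 424 & \frac{(h-2)^2}2\\
\text{right-hand side} & \frac{N^2(N-1)}3 & 40 & 20 & 280 & \frac{h(h-2)}6
\end{array}
$$
They differ in each case. Thus $W$ is of type ADE.

For uniqueness we argue as in~\cite{PPZ15}. Let $c$ and $\widetilde c$ be minimal CohFTs with the same generically semisimple Frobenius manifold. For generic $u$ the shifted theories $c^u$ and $\widetilde c^{\,u}$ are homogeneous and semisimple, and they have the same genus $0$ part and Euler field. They coincide by (S3). Both depend polynomially on $u$ by~\eqref{eq:shift}, so they also coincide at $u=0$.\qed


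\section{Explicit examples}\label{section:examples}

In this section we test the formulas of Section~\ref{section:dispersion}, and we show that Theorem~\ref{theorem:main} is sharp.

\subsection{The $3$-spin theory}

Here $N=2$, $\eta_{\alpha\beta}=\delta_{\alpha+\beta,3}$, and $q_2=\delta=\nu=\frac13$. The potential is (see~\cite[Section~4.2]{BRS21})
$$
\og=\int\left(\frac{(u^1)^2u^2}{2}+\frac{(u^2)^4}{72}+\frac{(u^2)^2u^2_2}{144}+\frac{u^1u^1_2}{24}+\frac{u^2u^2_4}{1728}\right)dx.
$$
Write $w=u^2$ and $R=\sqrt{\xi^2+12w}$. We compute
$$
\Omega=\begin{pmatrix}u^1&\frac{R^4}{864}\\[2pt]\frac{R^2}{12}&u^1\end{pmatrix},\qquad
U=\begin{pmatrix}u^1&\frac{(\xi^2+3w)R^2}{162}\\[2pt]\frac{2(\xi^2+3w)}{9}&u^1\end{pmatrix},
$$
and therefore
$$
\phi=u^1+\frac{R^3}{108},\qquad\lambda=u^1+\frac{(\xi^2+3w)R}{27}=\d_\xi(\xi\phi).
$$
We have $e_2*e_2=\frac w3e_1$. For $X=Y=e_2$ both sides of~\eqref{eq:main equation} are equal to $\frac{\xi^2(\xi^2+9w)}{9R^2}$. Equation~\eqref{eq:characteristic} reads
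$$
729\,(z-u^1)^2=(p^2+3w)^2(p^2+12w).
$$
Its six solutions $p$ correspond to the six roots of $A_2$.

\subsection{Theories of the first kind}

Let $A$ be a graded local Frobenius algebra of dimension at least $2$, with non-negative degrees and with degree zero part $\mbC$. Rescale the grading so that the top degree is any given $\delta\in(0,1)$. The classes
$$
c_{g,n}(v_1\otimes\cdots\otimes v_n)=\eta(H^g*v_1*\cdots*v_n,e)\in H^0(\oM_{g,n})
$$
form a minimal CohFT with a cubic potential. Its algebra is $A$ at every point, so $H*H=0$. Thus every conformal dimension in $(0,1)$ occurs in the first alternative. Every cubic form that depends on all its variables defines such an algebra, so these theories have moduli spaces of arbitrarily large dimension.

\subsection{Conformal dimension one}

Consider the degree zero Gromov--Witten theory of a projective line with one orbifold point of order $2$. It satisfies the degree condition of Definition~\ref{definition:minimal} with $(q_1,q_2,q_3)=(0,\frac12,1)$ and $\delta=1$. Its potential is
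$$
F=\frac{(u^1)^2u^3}{2}+\frac{u^1(u^2)^2}{4}-\frac{(u^2)^4}{96}.
$$
The algebra is generated by $y=e_2$, with the relation $y^2\left(y+\frac{u^2}2\right)=0$. For $u^2\ne0$ it has one factor of dimension $1$ and one of dimension $2$. Hence Theorem~\ref{theorem:semisimplicity} fails for $\delta=1$. In this case $\xi$ has weight zero, and the grading no longer forces $U$ to be a polynomial.


\begin{thebibliography}{BDGR18}

\bibitem[Abr00]{Abr00} L.~Abrams, {\it The quantum Euler class and the quantum cohomology of the Grassmannians}, Israel J. Math. {\bf 117} (2000), 335--352.

\bibitem[Bur15]{Bur15} A.~Buryak, {\it Double ramification cycles and integrable hierarchies}, Comm. Math. Phys. {\bf 336} (2015), 1085--1107.

\bibitem[BDGR18]{BDGR18} A.~Buryak, B.~Dubrovin, J.~Gu\'er\'e, P.~Rossi, {\it Tau-structure for the double ramification hierarchies}, Comm. Math. Phys. {\bf 363} (2018), 191--260.

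\bibitem[BR24]{BR24} A.~Buryak, P.~Rossi, {\it Bihamiltonian structure of the DR hierarchy in the semisimple case}, arXiv:2408.12397.

\bibitem[BRS21]{BRS21} A.~Buryak, P.~Rossi, S.~Shadrin, {\it Towards a bihamiltonian structure for the double ramification hierarchy}, Lett. Math. Phys. {\bf 111} (2021), arXiv:2007.00846.

\bibitem[CMS26]{CMS26} G.~Carlet, D.~Makris, S.~Shadrin, {\it Lifts of partial cohomological field theories and examples of bi-Hamiltonian structures in the non-semisimple case}, arXiv:2607.22084.

\bibitem[DVV91]{DVV91} R.~Dijkgraaf, H.~Verlinde, E.~Verlinde, {\it Topological strings in $d<1$}, Nuclear Phys. B {\bf 352} (1991), 59--86.

\bibitem[Dub96]{Dub96} B.~Dubrovin, {\it Geometry of 2D topological field theories}, in: Integrable systems and quantum groups, Lecture Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem[DLZ06]{DLZ06} B.~Dubrovin, S.-Q.~Liu, Y.~Zhang, {\it On Hamiltonian perturbations of hyperbolic systems of conservation laws. I. Quasi-triviality of bi-Hamiltonian perturbations}, Comm. Pure Appl. Math. {\bf 59} (2006), 559--615.

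\bibitem[DZ98]{DZ98} B.~Dubrovin, Y.~Zhang, {\it Bihamiltonian hierarchies in 2D topological field theory at one-loop approximation}, Comm. Math. Phys. {\bf 198} (1998), 311--361.

\bibitem[EYY95]{EYY95} T.~Eguchi, Y.~Yamada, S.-K.~Yang, {\it On the genus expansion in the topological string theory}, Rev. Math. Phys. {\bf 7} (1995), 279--309.

\bibitem[FJR13]{FJR13} H.~Fan, T.~Jarvis, Y.~Ruan, {\it The Witten equation, mirror symmetry, and quantum singularity theory}, Ann. of Math. {\bf 178} (2013), 1--106.

\bibitem[Get97]{Get97} E.~Getzler, {\it Intersection theory on $\oM_{1,4}$ and elliptic Gromov--Witten invariants}, J. Amer. Math. Soc. {\bf 10} (1997), 973--998.

\bibitem[Her02]{Her02} C.~Hertling, {\it Frobenius manifolds and moduli spaces for singularities}, Cambridge Tracts in Mathematics 151, Cambridge University Press, 2002.

\bibitem[Kam24]{Kam24} A.~M.~Kamchatnov, {\it Asymptotic integrability of nonlinear wave equations}, Chaos {\bf 34} (2024).

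\bibitem[KM94]{KM94} M.~Kontsevich, Yu.~Manin, {\it Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. {\bf 164} (1994), 525--562.

\bibitem[PPZ15]{PPZ15} R.~Pandharipande, A.~Pixton, D.~Zvonkine, {\it Relations on $\oM_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. {\bf 28} (2015), 279--309.

\bibitem[Str03]{Str03} I.~A.~B.~Strachan, {\it Symmetries and solutions of Getzler's equation for Coxeter and extended affine Weyl Frobenius manifolds}, Int. Math. Res. Not. (2003), no.~19, 1035--1051.

\bibitem[Tel12]{Tel12} C.~Teleman, {\it The structure of 2D semi-simple field theories}, Invent. Math. {\bf 188} (2012), 525--588.

\bibitem[Whi74]{Whi74} G.~B.~Whitham, {\it Linear and nonlinear waves}, Wiley, 1974.

\bibitem[Wit93]{Wit93} E.~Witten, {\it Algebraic geometry associated with matrix models of two-dimensional gravity}, in: Topological methods in modern mathematics, Publish or Perish, 1993, 235--269.

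\end{thebibliography}

\end{document}
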